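\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newmdenv[backgroundcolor=gray!12]{shaded}
\newmdenv[skipabove=8pt,skipbelow=8pt]{tbox}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\Grow}{\textnormal{\textsf{Grow}}}
\newcommand{\Extend}{\textnormal{\textsf{Extend}}}

\title{Massively Parallel Connectivity and Spanning Forests\\ with the Hadwiger Number in Place of $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

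\begin{document}
\maketitle

\begin{abstract}
How many rounds of \emph{massively parallel computation (MPC)} are needed to find the connected components of a graph with $n$ vertices and $m$ edges, when each machine has memory $n^{\delta}$?

\smallskip
Assadi, Sun and Weinstein showed that $O(\log\log n+\log(1/\lambda))$ rounds suffice if every component has spectral gap at least $\lambda$. The best bound known today is $O(\log D+\log\log_{m/n}n)$ with linear total memory, where $D$ is the largest diameter of a component. Its first term is necessary under the one-versus-two-cycles conjecture. Its second term is known to be unnecessary for forests.

\smallskip
We give a deterministic algorithm with linear total memory that finds the components and a spanning forest of any graph in $O(\log D+\log\log_{m/n}h)$ rounds, where $h\le n$ is the order of the largest clique minor. The same algorithm takes the conditionally optimal $O(\log D)$ rounds on planar graphs, on every class that excludes a minor, and on every class with strongly sublinear separators. It needs no embedding and no knowledge of $D$ or $h$. For spanning forests it improves the $O(\log D\cdot\log\log_{m/n}n)$ bound on general graphs. We also show that the bound of Assadi et al.\ is conditionally optimal as a function of $n$ and $\lambda$, even for constant $\lambda$. Whether $O(\log D)$ rounds suffice for all graphs remains open.
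\end{abstract}

\section{Introduction}

In the massively parallel computation (MPC) model~\cite{KSV,GSZ,BKS}, a graph is spread over many machines, none of which has room for the whole vertex set. Classical parallel algorithms find its connected components in $O(\log n)$ rounds. This is believed to be optimal in the worst case, even for telling one long cycle from two. Faster algorithms therefore have to use some structure of the input.

Assadi, Sun and Weinstein~\cite{ASW} used expansion. For graphs with $\widetilde O(n)$ edges whose components have spectral gap at least $\lambda$, their main theorem gives a randomized algorithm with $O(\log\log n+\log(1/\lambda))$ rounds and $\widetilde O(n/\lambda^2)$ total memory. Independently, Andoni et al.~\cite{ASSWZ} used the largest diameter $D$ of a component and obtained $O(\log D\cdot\log\log_{m/n}n)$ rounds with linear total memory. Behnezhad et al.~\cite{BDELM} improved this to
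\begin{equation}\label{eq:known}
O(\log D+\log\log_{m/n}n),
\end{equation}
which also subsumes the result of~\cite{ASW}, because $D=O(\log n/\lambda)$. The bound~\eqref{eq:known} was later achieved deterministically~\cite{CC,FGG}.

The term $\log D$ is conditionally necessary~\cite{BDELM,CC}. The other term is the time needed to square the memory available per vertex repeatedly, until it becomes polynomial in $n$. Balliu et al.~\cite{BLMOU} avoided this term on forests, where $O(\log D)$ rounds suffice. To our knowledge, no such result was available even for planar graphs or graphs of treewidth two. This leads to the question we study:

\begin{quote}
\emph{With linear total memory, on which graphs can connectivity be solved in $O(\log D)$ rounds, and what parameter should take the place of $n$ in~\eqref{eq:known}?}
\end{quote}

\paragraph{Massively Parallel Computation Model.}
Fix a constant $\delta\in(0,1)$. Each machine has $O(n^\delta)$ words of $O(\log n)$ bits, and the edges are initially distributed arbitrarily. In a round, each machine computes on its own data and then sends and receives $O(n^\delta)$ words. The total memory is \emph{linear} if the machines together have $O(m+n)$ words. Hidden constants may depend on $\delta$.

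\subsection{Our Results and Techniques}

The \emph{Hadwiger number} of $G$ is the largest $h$ such that $K_h$ is a minor of $G$. Throughout, $\mu:=2+\lceil m/n\rceil$. In round bounds, $\log D$ means $\log(2+D)$, and $\log\log_{m/n}x$ means $\log(2+\log_\mu x)$.

\begin{shaded}
\begin{theorem}[\textbf{Main Result}]\label{thm:main}
There is a deterministic MPC algorithm with $O(n^\delta)$ memory per machine and $O(m+n)$ total memory that finds the connected components and a spanning forest of any graph $G$ in
\[
O(\log D+\log\log_{m/n}h)
\]
rounds. Here $D$ is the largest diameter of a component and $h$ is the Hadwiger number of $G$. The algorithm is given neither $D$ nor $h$.
\end{theorem}
\end{shaded}

Since $h\le n$, Theorem~\ref{thm:main} contains~\eqref{eq:known}, and hence the main theorem of~\cite{ASW}. The case $h=2$ gives the $O(\log D)$ bound for forests. On sparse graphs, the theorem is asymptotically better than~\eqref{eq:known} whenever $D$ and $\log h$ are both $(\log n)^{o(1)}$. For example, on planar graphs with $D=\Theta(\log\log n)$, both~\eqref{eq:known} and $O(D)$-round label propagation give $O(\log\log n)$ rounds, while Theorem~\ref{thm:main} gives $O(\log\log\log n)$.

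In fact only minors of small depth matter (Theorem~\ref{thm:general}), and this yields a wider statement. A subgraph-closed class has \emph{strongly sublinear separators} if, for some $\eps>0$, each of its $N$-vertex members has a balanced vertex separator of size $O(N^{1-\eps})$.

\begin{corollary}\label{cor:classes}
The algorithm of Theorem~\ref{thm:main} takes $O(\log D)$ rounds on all graphs with $h\le 2^{D^{O(1)}}$, on every class that excludes a fixed minor, and on every subgraph-closed class with strongly sublinear separators.
\end{corollary}

This is conditionally optimal for each such class that contains all forests~\cite{BLMOU}.

For spanning forests, Theorem~\ref{thm:main} is an improvement with no assumption on $G$. The best earlier bound for which we know a proof is $O(\log D\cdot\log\log_{m/n}n)$~\cite{ASSWZ,LTZ}, and the theorem replaces the product by a sum.\footnote{The related-work section of~\cite{BLMOU} credits~\cite{CC} with the additive bound, but the introduction of~\cite{CC} describes its extension to spanning forests as incurring a loss. Our forest is an unrooted set of edges together with component labels.}

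Our second result shows that a better round bound than that of~\cite{ASW} has to involve a parameter other than $n$ and $\lambda$.

\begin{theorem}\label{thm:lb}
There are absolute constants $\lambda_0>0$ and $\Delta$ such that the following holds under the one-versus-two-cycles conjecture. Let $1/n\le\lambda=\lambda(n)\le\lambda_0$, and consider graphs of maximum degree at most $\Delta$ whose components have spectral gap at least $\lambda$. No MPC algorithm with $O(n^\delta)$ memory per machine and polynomially many machines finds the components of all such graphs, with probability at least $2/3$, in $o(\log\log n+\log(1/\lambda))$ rounds.
\end{theorem}

Farhadi, Liu and Shi~\cite{FLS} proved a conditional $\Omega(\log(1/\lambda))$ bound for $\lambda\le\log^{-c}n$. Theorem~\ref{thm:lb} also covers larger gaps, including bounded-degree expanders.

\paragraph{Techniques.}
The main new ingredient is a constant-round operation on a family of stored paths. It reduces by a constant factor the number of stored paths needed to spell out a shortest path. The family grows by a factor that depends only on $D$ and the density of shallow minors, however large the degrees are. The idea of discounting a vertex's heaviest direction comes from the balanced exponentiation of Balliu et al.~\cite{BLMOU}, and Ghaffari and Grunau~\cite{GG} prune several heaviest subtrees to compute edge orientations. For connectivity, a discounted direction may be the only link between two parts of a component, so it cannot be dropped. We use the discounted weights only to decide which vertex on a path extends it.

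The memory for this operation comes from first contracting the graph. Here we use a variant of the levels and the potential argument of Behnezhad et al.~\cite{BDELM}, derandomized as in~\cite{CC,FGG}. We modify it so that the contracted sets are connected. This makes the contracted graph a minor of the input, and it also gives the spanning forest.

\begin{remark}[What remains open]
The statement one would most like is $O(\log D)$ rounds with linear memory on \emph{all} graphs. We neither prove nor refute it. When $h=n^{\Omega(1)}$, the bound of Theorem~\ref{thm:main} for labeling components is the same as~\eqref{eq:known}. Theorem~\ref{thm:lb} is consistent with $O(\log D)$, since its expanders have diameter $\Theta(\log n)$.
\end{remark}

\subsection{Further Related Work}

Liu, Tarjan and Zhong~\cite{LTZ} achieved~\eqref{eq:known} on a CRCW PRAM, and Farhadi et al.~\cite{FLS} achieved the bound of~\cite{ASW} on a PRAM with linear work. If a planar graph comes with a straight-line embedding, then constantly many MPC rounds suffice~\cite{HT,CZ}. Without an embedding, that would contradict the one-versus-two-cycles conjecture. Our analysis uses the weak coloring numbers of Kierstead and Yang~\cite{KY}. They are closely related to the transitive fraternal augmentations of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, which shortcut sparse graphs using orientations of small out-degree. Our algorithm does not compute such an orientation.

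\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are simple and logarithms are in base two. The symbols $n,m,\mu,D$ always refer to the input graph $G$, whose vertices are numbered $1,\dots,n$. A walk may repeat vertices and a path may not. The length of either is its number of edges. The spectral gap of a connected graph is the second smallest eigenvalue of its normalized Laplacian.

\paragraph{Forests and contraction.}
A \emph{forest in $G$} is an acyclic subgraph containing every vertex. It is always stored with a label on each vertex that names its tree. A tree is \emph{finished} if it spans a component of $G$, and the forest is \emph{spanning} if all its trees are finished.

The graph $G/F$ is obtained by contracting the trees of $F$ and removing loops and duplicate edges. Each of its edges remembers one edge of $G$ from which it arose. Contraction does not increase the diameter of a component. A forest $F'$ in $G/F$ \emph{lifts} to a forest in $G$, by adding the remembered edges of $F'$ to $F$. If the trees of $F$ and $F'$ have radius at most $\rho$ and $\rho'$, then the lifted trees have radius at most $(2\rho+1)\rho'+\rho$.

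\paragraph{Sort and search in the MPC model.}
Sorting, prefix sums and table look-ups on records of $O(n^{\delta/2})$ words take $O(1)$ deterministic rounds, with memory linear in the size of the input and output~\cite{GSZ}. Hence we can also compute sums, minima and ranks among records with the same key. The same bounds hold for a \emph{join}, which lists all pairs of records with equal keys: count the records of each key, number the pairs by prefix sums, and let each output position look up its two records. The size of a join is known before its output is produced.

\subsection{Shallow Minors and Weak Coloring Numbers}

A \emph{depth-$\rho$ minor} of $G$ is a subgraph of a graph obtained by contracting disjoint subgraphs of $G$ of radius at most $\rho$. Let $\nabla_\rho(G)$ be the maximum of $|E(H)|/|V(H)|$ over all depth-$\rho$ minors $H$ of $G$. The radius calculation above shows that
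\begin{equation}\label{eq:compose}
\nabla_r(H)\le\nabla_{(2\rho+1)r+\rho}(G)\qquad\text{for every depth-$\rho$ minor $H$ of $G$.}
\end{equation}

\begin{proposition}[\cite{Kos,Tho}]\label{prop:KT}
There is an absolute constant $c_0$ such that every graph $G$ with Hadwiger number $h$ satisfies $\nabla_\rho(G)\le c_0h^2$ for all $\rho$.
\end{proposition}

\begin{proposition}[\cite{DN}]\label{prop:DN}
For every subgraph-closed class with strongly sublinear separators there is a polynomial $g$ such that $\nabla_\rho(G)\le g(\rho)$ for all $\rho$ and all $G$ in the class.
\end{proposition}

Given a linear order on $V(H)$, let $W_r(u)$ be the set of vertices $y$ for which some $u$--$y$ path of length at most $r$ has $y$ as its largest vertex. In particular $u\in W_r(u)$. The \emph{weak $r$-coloring number} $\wcol_r(H)$ is the minimum of $\max_u|W_r(u)|$ over all linear orders. Charging each edge to its smaller endpoint gives $|E(H)|\le\wcol_r(H)\cdot|V(H)|$ for $r\ge1$.

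\begin{proposition}[\cite{GKRSS,Dvo,KY}]\label{prop:wcol}
If $r,d\ge2$ are integers and $\nabla_r(H)\le d$, then $\wcol_r(H)\le(7rd^3)^{r^2}$.
\end{proposition}

This is a weak form of three published inequalities involving the $r$-admissibility and the $r$-coloring number: $\mathrm{adm}_r\le 6rd^3+1$~\cite[Theorem~3.1]{GKRSS}, $\mathrm{col}_r\le(\mathrm{adm}_r)^r$~\cite{Dvo}, and $\wcol_r\le(\mathrm{col}_r)^r$~\cite{KY}.

\subsection{Three Subroutines}

The following subroutines are deterministic and use memory linear in $n$ plus the size of their input. The first two are standard (compare~\cite{CC,FGG}). All three are proved in Appendix~\ref{app}.

\begin{proposition}[\textbf{Hitting sets}]\label{prop:hit}
Given at most $N$ sets, each of size $d=O(n^{\delta/2})$, in a ground set of $N\le n$ vertices, we can find in $O(1)$ rounds a set of at most $3N/\sqrt d$ vertices that meets all of them. We can solve $O(\log n)$ such instances simultaneously.
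\end{proposition}

\begin{proposition}[\textbf{Star contraction}]\label{prop:star}
In a graph with $N\le n$ non-isolated vertices, we can find in $O(1)$ rounds disjoint stars whose contraction leaves at most $3N/4$ non-isolated vertices.
\end{proposition}

\begin{proposition}[\textbf{From walks to a forest}]\label{prop:walks}
Suppose that for every vertex of $H$ we are given a walk in $H$ that starts there and has length at most $\rho=O(n^{\delta/2})$. Let $Z$ be the set of last vertices of these walks. In $O(\log(2+\rho))$ rounds we can find a rooted forest in $H$ of depth at most $\rho$ whose set of roots is $Z$.
\end{proposition}

\section{Technical Overview of Our Algorithm}

For this overview, suppose that $D$ and $h$ are known and that $m=O(n)$.

\paragraph{Step 1: Shrinking.}
In $O(T)$ rounds, for any $T>\log D$, we contract connected sets so that at most $n/2^{2^T}$ non-isolated vertices remain (Lemma~\ref{lem:shrink}). Running this process to completion takes $T=\Theta(\log D+\log\log n)$. We stop it at $T=O(\log D+\log\log h)$. At that point each remaining vertex can afford $h^{\mathrm{poly}(D)}$ words on average. The remaining graph is a minor of $G$, so it also has few edges and its own minors are sparse.

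\paragraph{Step 2: Shortcutting.}
The remaining graph may have vertices of very large degree, so we still cannot afford to square it. We maintain a family of paths that is closed under taking subpaths and contains at most one path between any two vertices. The stored paths that start at a vertex $y$ then form a tree.

Suppose we knew an order witnessing $\wcol_D\le k$. Then each $y$ could afford to extend all stored paths on which it is the largest vertex. We do not know this order. However, at most $k$ branches of the tree of $y$ contain a vertex larger than $y$. So the cost $b(y)$ of extending everything \emph{except the $k$ most expensive branches} is at most what $y$ would pay under the unknown order, and $b(y)$ is easy to compute.

We then use $b$ itself in place of the order. A vertex extends every stored path on which it has the largest value of $b$, including paths in its expensive branches. Closure under subpaths shows that this raises the cost by a factor of at most $(k+1)^D$. To see the progress made, take three consecutive stored paths along a shortest path. The vertex of the middle one with the largest $b$ extends in both directions, and so replaces the three by two. After $O(\log D)$ repetitions, any two vertices of a component are joined by two stored paths (Lemma~\ref{lem:shortcut}).

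\section{Step 1: Shrinking}

This section constructs a forest with few unfinished trees, each of small radius.

\begin{shaded}
\begin{lemma}\label{lem:shrink}
There is a deterministic MPC algorithm that, given $G$ and an integer $T\ge1$, computes a forest $F$ in $G$ such that:
\begin{enumerate}
\item Every tree of $F$ has radius $2^{O(T)}$.
\item If $D<2^T$, then at most $n/\mu^{2^T}$ trees of $F$ are unfinished.
\end{enumerate}
Whatever the value of $D$, the algorithm uses $O(T)$ rounds and $O(m+n)$ total memory.
\end{lemma}
\end{shaded}

We use the parameters
\[
\gamma:=\delta/8,\qquad J:=\lceil2/\gamma\rceil,\qquad L:=7T+22+J,\qquad R:=14(L+T)+1=O(T).
\]
If $4^R>n^\gamma$, then $\log n=O(T)$. In this case we apply Proposition~\ref{prop:star} until every tree is finished. This takes $O(\log n)$ rounds and gives radius at most $n=2^{O(T)}$, as required. From now on we assume $4^R\le n^\gamma$.

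\paragraph{Preprocessing step.}
Apply Proposition~\ref{prop:star} $O(R)$ times and set aside the isolated vertices. We obtain a graph $H_0$ with
\begin{equation}\label{eq:N}
N\le\frac{n}{4^R(3R)^{10}}
\end{equation}
vertices, each representing a tree of radius $2^{O(R)}$ in $G$. Define
\[
q_0:=\min\{3R\mu^{1/10},\,n^\gamma\},\qquad q_{\ell+1}:=\min\{q_\ell^{10/9},\,n^\gamma\},\qquad N_\ell:=\frac{N}{q_0q_1\cdots q_{\ell-1}}.
\]
The sequence $q_\ell$ is nondecreasing, and $q_0\ge3R$ because $3R\le4^R\le n^\gamma$.

\subsection*{Growing the Levels}

Every vertex has a \emph{level}, initially zero. We run the following iteration for $t=1,\dots,R$.

\begin{tbox}
$\Grow(H_{t-1})$. \textbf{Output:} a graph $H_t$ and a map $p$ from $V(H_{t-1})$ onto $V(H_t)$.
\begin{enumerate}
\item The \emph{peers} of a vertex are its neighbors of the same level at the start of the iteration. A vertex of level $\ell$ is \emph{saturated} if it has at least $q_\ell^4$ peers.
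\item For every unsaturated vertex, create a \emph{new edge} between every two of its peers.
\item For every level $\ell$ in parallel, let each saturated vertex of level $\ell$ choose $\lceil q_\ell^4\rceil$ of its peers. Find a hitting set for these choices by Proposition~\ref{prop:hit}, and raise its vertices to level $\ell+1$.
\item Order the vertices by their updated levels, breaking ties by name. Let $p(v)$ be the largest vertex among $v$ and its neighbors in $H_{t-1}$.
\item Let $H_t$ have vertex set $p(V(H_{t-1}))$ and an edge $p(u)p(v)$ for every old or new edge $uv$. Remove loops and duplicates.
\end{enumerate}
\end{tbox}

Let $f_t:V(H_0)\to V(H_t)$ be the composition of the first $t$ maps $p$. We first bound the number of vertices at each level.

\begin{claim}\label{clm:count}
At most $N_\ell$ vertices ever reach level $\ell$. At most $Nq_0^{10}$ new edges are created in total, counting duplicates.
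\end{claim}
\begin{proof}
The first statement holds for $\ell=0$. If it holds for $\ell$, then each iteration raises at most $3N_\ell/q_\ell^2$ vertices to level $\ell+1$. Over all iterations this is at most $3RN_\ell/q_\ell^2\le N_\ell/q_\ell=N_{\ell+1}$.

Since $q_{\ell+1}^9\le q_\ell^{10}$, the sequence $N_\ell q_\ell^9$ is nonincreasing. Therefore $N_\ell q_\ell^8\le Nq_0^9/q_\ell\le Nq_0^8$. An unsaturated vertex of level $\ell$ creates at most $q_\ell^8$ edges. There are $R$ iterations, and each starts with at most $R$ distinct levels. So the total is at most $R^2Nq_0^8\le Nq_0^{10}$.
\end{proof}

The \emph{potential} $\Phi(Q)$ of a path $Q$ in $H_t$ is the sum of $2^{-\mathrm{level}(v)}$ over its vertices $v$, with the levels as they stand after iteration $t$.

\begin{claim}\label{clm:potential}
Let $Q=(v_0,\dots,v_j)$ be a path in $H_{t-1}$ with $j\ge2$. Then $H_t$ contains a path from $p(v_0)$ to $p(v_j)$ of potential at most $\frac{19}{20}\Phi(Q)$.
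\end{claim}
\begin{proof}
Let $\ell_i$ be the level of $v_i$ before iteration $t$, and give index $i$ the weight $2^{-\ell_i}$. After the iteration, the level of $p(v_i)$ is at least $\ell_i$. Call $i$ \emph{rising} if that level exceeds $\ell_i$. Call $i$ \emph{skippable} if $0<i<j$, the vertex $v_i$ is unsaturated, and $\ell_{i-1}=\ell_i=\ell_{i+1}$. For skippable $i$, the new edge $v_{i-1}v_{i+1}$ is created. Call $i$ \emph{good} if it is rising or skippable.

Among any three consecutive indices, one of largest weight is good. Indeed, if the three levels are not all equal, then a vertex of the lowest level has a neighbor of higher level, so its index is rising. If they are all equal, then the middle index is rising when its vertex is saturated and skippable otherwise.

Thus every index is within distance two of a good index of at least the same weight. Hence the good indices have total weight at least $\Phi(Q)/5$. For one of the two parities, the set $I$ of good indices of that parity has weight at least $\Phi(Q)/10$.

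Delete from $Q$ the vertices with skippable indices in $I$. No two of these are consecutive, so the result is a path of old and new edges. Its image under $p$ contains a path in $H_t$ from $p(v_0)$ to $p(v_j)$. Each index in $I$ contributes at most half its weight to the potential of this path, and every other index contributes at most its weight. The potential therefore falls by at least $\Phi(Q)/20$.
\end{proof}

\begin{claim}\label{clm:levels}
Suppose $D<2^T$, and let $K$ be the vertex set of a component of $H_0$. Then either $|f_R(K)|=1$ or every vertex of $f_R(K)$ has level at least $L$.
\end{claim}
\begin{proof}
A shortest path between $u,v\in K$ has potential at most $D+1\le2^T$. If the images of $u$ and $v$ become equal or adjacent, they remain equal or adjacent. Until then Claim~\ref{clm:potential} applies, and $(19/20)^{14}<1/2$. So after $R-1=14(L+T)$ iterations, the two images are equal, adjacent, or joined by a path of potential at most $2^{-L}$. In the last case both have level at least $L$.

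It follows that every vertex of $f_{R-1}(K)$ of level below $L$ is adjacent to all other vertices of $f_{R-1}(K)$. In the last iteration, all such vertices are mapped to the largest vertex $z$ of $f_{R-1}(K)$. The others are mapped to vertices of level at least $L$. If $z$ has level at least $L$, the second alternative holds. Otherwise all vertices of $f_{R-1}(K)$ have level below $L$, and $f_R(K)=\{z\}$.
\end{proof}

\subsection*{Recovering Connected Sets}

The sets $f_R^{-1}(z)$ need not be connected in $H_0$, so contracting them need not give a minor. To repair this, we record how each vertex reached its image.

\begin{claim}\label{clm:witness}
The $R$ iterations can be run in $O(R)$ rounds with $O(m+n)$ total memory, so that every $v\in V(H_0)$ also obtains a walk in $H_0$ from $v$ to $f_R(v)$ of length at most $4^R$.
\end{claim}
\begin{proof}
After iteration $t$, each $v\in V(H_0)$ has a walk $X_v$ to $f_t(v)$ of length at most $(4^t-1)/3$. Each edge of $H_t$ has a \emph{witness}, which is a walk in $H_0$ of length at most $4^t$ between its endpoints.

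An edge that descends from an edge $uv$ of $H_0$ stores only the name $uv$. Its witness is the reverse of $X_u$, followed by $uv$ and $X_v$. This has length at most $2(4^t-1)/3+1\le4^t$. An edge that descends from a new edge points to a witness stored in a separate table. Among duplicate edges we keep any one.

In iteration $t$, a new edge receives the concatenation of two witnesses, of length at most $2\cdot4^{t-1}$. When $p$ is applied, we extend each stored witness at both ends, and each $X_v$ at its last vertex. An end at $x$ is extended by the witness of the old edge $xp(x)$, or not at all if $p(x)=x$. This maintains both length bounds.

By Claim~\ref{clm:count}, each iteration writes out $O(Nq_0^{10})$ walks. By~\eqref{eq:N}, they occupy $O(4^RNq_0^{10})=O(n\mu)=O(m+n)$ words. The descendants of edges of $H_0$ occupy $O(m)$ words. Walks have length at most $4^R\le n^\gamma$, and the sets given to Proposition~\ref{prop:hit} have size $O(n^{\delta/2})$. So each iteration consists of the hitting set computation and $O(1)$ sorts, joins and look-ups.
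\end{proof}

\subsection*{Proof of Lemma~\ref{lem:shrink}}

Apply Proposition~\ref{prop:walks} to the walks of Claim~\ref{clm:witness}. In $O(R)$ rounds this gives a forest in $H_0$ of depth at most $4^R$, with root set $f_R(V(H_0))$. Let $F$ be its lift to $G$, together with the trees finished during preprocessing. Every tree of $F$ has radius $2^{O(R)}=2^{O(T)}$.

Suppose $D<2^T$. By Claim~\ref{clm:levels}, the root of every unfinished tree has level at least $L$. By Claim~\ref{clm:count}, there are at most $N_L$ such roots. If $q_{L-J}=n^\gamma$, then $N_L\le n^{1-\gamma J}<1$, so there are none. Otherwise none of $q_0,\dots,q_{L-J}$ is truncated at $n^\gamma$. Since $(10/9)^7>2$ and $(10/9)^{22}>10$, we then have
\[
q_{L-J}=q_0^{(10/9)^{7T+22}}\ge\bigl(\mu^{1/10}\bigr)^{10\cdot2^T}=\mu^{2^T}.
\]
Hence $N_L\le n/q_{L-J}\le n/\mu^{2^T}$. \qed

\section{Step 2: Shortcutting}

We now come to the main step. It solves connectivity on graphs of small weak coloring number, with a memory overhead that does not depend on the number of vertices or on their degrees.

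\begin{shaded}
\begin{lemma}\label{lem:shortcut}
Let $\tau\ge1$, $r=2^\tau$ and $k>r$ be integers. Let $H$ be a graph with at most $m$ edges and $N\ge1$ vertices, where $Nk^{12r\tau}\le n$. There is a deterministic MPC algorithm that, given $H$, $r$ and $k$, behaves as follows:
\begin{enumerate}
\item It either aborts or returns a forest in $H$.
\item If $\wcol_r(H)\le k$ and every component of $H$ has diameter at most $r$, then it returns a spanning forest of $H$.
\end{enumerate}
In all cases the algorithm uses $O(\tau)$ rounds and $O(m+n)$ total memory.
\end{lemma}
\end{shaded}

\subsection*{Path Systems}

We first break ties between shortest paths in the standard way. Number the edges $e_1,e_2,\dots$ and give $e_i$ the weight $1+2^{-i}$. Distinct edge sets have distinct total weights, and a set with fewer edges is lighter. Two paths of equal length are compared by looking at the first edge of their symmetric difference, so no long numbers are needed.

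The lightest path between two vertices is called \emph{canonical}. It is a shortest path. Its reverse and all its subpaths are canonical.

\begin{definition}[Path System]
A \emph{path system} is a set $\PP$ of directed paths in $H$, each of length at most $r$, such that:
\begin{enumerate}
\item $\PP$ contains all paths of length zero and is closed under reversal and taking subpaths.
\item For every ordered pair $(u,v)$, $\PP$ contains at most one path from $u$ to $v$.
\end{enumerate}
\end{definition}

Let $\PP(y)$ be the set of paths in $\PP$ that start at $y$. The \emph{cost} of a path that ends at $u$ is $|\PP(u)|$, the number of ways to append a member of $\PP$ to it. The cost of a set of paths is the sum of their costs. A \emph{branch} at $y$ consists of all paths in $\PP(y)$ that have a given first edge.

\begin{tbox}
$\Extend(\PP)$. \textbf{Output:} a path system $\PP'$.
\begin{enumerate}
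\item For every vertex $y$, mark the $k$ branches at $y$ of largest cost as \emph{heavy}, or all of them if there are fewer than $k$. Let $b(y)$ be the cost of the paths of $\PP(y)$ outside the heavy branches, including the path of length zero.
\item Call a path $P\in\PP(x)$ \emph{dominated} if $b(y)\le b(x)$ for every vertex $y$ of $P$.
\item Abort if the total cost of the dominated paths exceeds $k(k+1)^r|\PP|$.
\item For every dominated path $P$, with last vertex $u$, form the concatenation $PP^*$ for every $P^*\in\PP(u)$. Keep those that are paths of length at most $r$. Let $\QQ$ be the set of all their subpaths, in both directions.
\item Call a member of $\QQ$ \emph{minimal} if it is the lightest member with its first and last vertex. Return the set $\PP'$ of all $P\in\QQ$ such that every subpath of $P$, including $P$ itself, is minimal.
\end{enumerate}
\end{tbox}

Paths of length zero are dominated, so $\PP\subseteq\QQ$. The last line guarantees that $\PP'$ is a path system. It also guarantees that \emph{every canonical path in $\QQ$ belongs to $\PP'$}, because the subpaths of such a path are canonical and therefore minimal.

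\subsection*{Bounding the Cost}

We compare $b$ with the cost under an optimal order, which appears only in the analysis.

\begin{claim}\label{clm:budget}
If $\wcol_r(H)\le k$, then $\sum_y b(y)\le k|\PP|$.
\end{claim}
\begin{proof}
Fix an order in which $|W_r(u)|\le k$ for every $u$. Call a branch at $y$ \emph{ascending} if one of its paths contains a vertex larger than $y$.

In each ascending branch, choose such a path and let $z$ be its first vertex larger than $y$. The prefix that ends at $z$ belongs to the same branch, and it shows that $z\in W_r(y)$. Different branches give different vertices $z$, because $\PP$ has at most one path from $y$ to $z$. So there are at most $k$ ascending branches at $y$.

The heavy branches therefore cost at least as much as the ascending ones. Hence $b(y)$ is at most the cost of the paths of $\PP(y)$ outside the ascending branches. These paths have distinct last vertices $u$. The vertex $y$ is the largest on each of them, so $y\in W_r(u)$. It follows that
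\[
\sum_y b(y)\;\le\;\sum_y\ \sum_{u:\,y\in W_r(u)}|\PP(u)|\;=\;\sum_u|W_r(u)|\cdot|\PP(u)|\;\le\;k|\PP|.\qedhere
\]
\end{proof}

A dominated path may lie in a heavy branch, whose cost was left out of $b$. The next claim shows that such paths are still affordable.

\begin{claim}\label{clm:dominated}
For every vertex $x$, the dominated paths in $\PP(x)$ have total cost at most $(k+1)^r\,b(x)$.
\end{claim}
\begin{proof}
Call a step from $y$ to $z$ \emph{heavy} if $yz$ is the first edge of a heavy branch at $y$. Group the dominated paths of $\PP(x)$ by their longest prefix that consists of heavy steps. This prefix may have length zero. At most $k$ heavy steps leave any vertex, so the number of groups is at most $\sum_{i=0}^rk^i\le(k+1)^r$.

Fix a nonempty group, and let $y$ be the last vertex of its prefix. Removing the prefix maps the group injectively into $\PP(y)$, because $\PP$ is closed under subpaths. This map preserves costs, because it preserves last vertices. By the maximality of the prefix, each resulting path has length zero or begins with a step that is not heavy. So the group costs at most $b(y)$. Finally, $b(y)\le b(x)$, because $y$ lies on a dominated path from $x$.
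\end{proof}

By Claims~\ref{clm:budget} and~\ref{clm:dominated}, $\Extend$ does not abort when $\wcol_r(H)\le k$.

\subsection*{Measuring Progress}

\begin{claim}\label{clm:progress}
Suppose $\Extend(\PP)$ returns $\PP'$. If a canonical path $Q$ of length at most $r$ is a concatenation of $j$ members of $\PP$, then it is a concatenation of at most $\lceil2j/3\rceil$ members of $\PP'$.
\end{claim}
\begin{proof}
Consider three consecutive pieces $P_1,P_2,P_3$ of $Q$. Let $x$ be a vertex of $P_2$ with the largest value of $b$.

The part of $P_2$ from $x$ to its last vertex belongs to $\PP$ and is dominated. Its concatenation with $P_3$ is therefore formed by $\Extend$. This concatenation is a subpath of $Q$, so it is canonical and belongs to $\PP'$. In the same way, the part of $P_2$ from $x$ back to its first vertex is dominated, and its concatenation with the reverse of $P_1$ belongs to $\PP'$. Since $\PP'$ is closed under reversal, $P_1P_2P_3$ splits at $x$ into two members of $\PP'$.

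Apply this to $\lfloor j/3\rfloor$ disjoint triples of consecutive pieces. The remaining pieces are canonical members of $\PP\subseteq\QQ$, so they belong to $\PP'$. The number of pieces is now $j-\lfloor j/3\rfloor=\lceil2j/3\rceil$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:shortcut}}

\paragraph{The algorithm.}
Abort if $|E(H)|>kN$. Otherwise, start from the system of all paths of length at most one, and apply $\Extend$ $2\tau$ times. Let $\PP$ be the result. For every vertex $u$, let $a(u)$ be the vertex of smallest name at which a path of $\PP(u)$ ends. For every vertex $v$, choose a path of $\PP(v)$ whose last vertex $u$ minimizes $a(u)$, and append the stored path from $u$ to $a(u)$. Apply Proposition~\ref{prop:walks} to these walks, which have length at most $2r$, and return the resulting forest.

\paragraph{Correctness.}
Suppose $\wcol_r(H)\le k$ and all components have diameter at most $r$. Then the algorithm does not abort. Initially, every canonical path consists of at most $r$ members of the system. Since $\lceil2j/3\rceil-2\le\frac23(j-2)$, Claim~\ref{clm:progress} shows that at the end it consists of at most $2+(2/3)^{2\tau}2^\tau<3$ members. So every vertex $v$ is joined by at most two members of $\PP$ to the vertex of smallest name in its component, and the walk chosen for $v$ ends there. The forest thus has exactly one root in each component.

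\paragraph{Implementation.}
The checks that cause an abort make the following bounds hold for every $H$. Recall that $k\ge r+1\ge3$. The initial system has at most $(1+2k)N\le k^2N$ paths. A path has at most $(r+1)^2\le k^2$ directed subpaths. So in each call of $\Extend$, even counting duplicates,
\[
|\PP'|\le|\QQ|\le k^2\cdot k(k+1)^r|\PP|\le k^{2r+3}|\PP|\le k^{4r}|\PP|.
\]
The last line of $\Extend$ lists at most $k^2$ subpaths of each member of $\QQ$, each in $O(k)$ words. Over $2\tau$ calls, the memory used is therefore $O(Nk^{8r\tau+5})=O(Nk^{12r\tau})=O(n)$.

The hypothesis $Nk^{12r\tau}\le n$ also gives $r\le\log n$, so each path fits in one record. The first three lines of $\Extend$ need only sums, ranks and look-ups. The fourth is a join, and the fifth needs minima and look-ups. In particular, $\PP(y)$ never has to fit on one machine. Each call takes $O(1)$ rounds, and Proposition~\ref{prop:walks} takes $O(\tau)$ more. \qed

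\section{Putting Everything Together}

The following theorem combines the two steps. It implies Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}.

\begin{theorem}\label{thm:general}
There are an integer $C=C(\delta)$ and a deterministic MPC algorithm with $O(m+n)$ total memory that finds the components and a spanning forest of any graph $G$. If an integer $B\ge\max\{D,2\}$ satisfies
\[
\nabla_{B^C}(G)\le\mu^{B},
\]
then the algorithm stops within $O(\log B)$ rounds. The algorithm is not given $B$.
\end{theorem}
\begin{proof}
For $\tau=1,2,4,8,\dots$ in turn, set $r:=2^\tau$ and $k:=\mu^{5r^3}$, and make the following attempt on the original graph.

\emph{Step 1.} Apply Lemma~\ref{lem:shrink} with $T=10\tau$ to obtain a forest $F$. If $F$ is spanning, return it. If more than $n/\mu^{r^{10}}$ trees are unfinished, abandon the attempt. Otherwise let $H$ be $G/F$ without its isolated vertices.

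\emph{Step 2.} Since $\tau\le r/2$ and $r\ge2$, we have $k^{12r\tau}=\mu^{60r^4\tau}\le\mu^{r^{10}}$. Hence $|V(H)|\cdot k^{12r\tau}\le n$, and we may run Lemma~\ref{lem:shortcut} on $H$. If it returns a forest, add the remembered edges of that forest to $F$. If every edge of $G$ now has both endpoints in the same tree, return the result. In all other cases abandon the attempt.

An attempt takes $O(\tau)$ rounds and $O(m+n)$ memory, and any forest it returns is spanning. Consider the first $\tau$ in the sequence with $r\ge B$. Then $r<B^2$, so all attempts up to and including this one take $O(\log B)$ rounds. It remains to show that this attempt succeeds.

We have $D\le r<2^T=r^{10}$, so by Lemma~\ref{lem:shrink} the attempt is not abandoned in Step~1. The components of $H$ have diameter at most $r$. Moreover, $H$ is a depth-$\rho$ minor of $G$ with $\rho=2^{O(\tau)}=B^{O(1)}$. Choose $C$, depending only on $\delta$, so that $(2\rho+1)r+\rho\le B^C$. By~\eqref{eq:compose},
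\[
\nabla_r(H)\le\nabla_{B^C}(G)\le\mu^B\le\mu^r.
\]
Proposition~\ref{prop:wcol} and the inequality $7r\le4^r\le\mu^{2r}$ now give
\[
\wcol_r(H)\le(7r\mu^{3r})^{r^2}\le\mu^{5r^3}=k.
\]
So Lemma~\ref{lem:shortcut} returns a spanning forest of $H$, which lifts to a spanning forest of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:KT}, Theorem~\ref{thm:general} applies with
\[
B=\max\{D,\ 2,\ \lceil\log_\mu(c_0h^2)\rceil\}.
\]
For this value, $\log B=O(\log D+\log\log_{m/n}h)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The first two statements follow directly from Theorem~\ref{thm:main}. For the third, let $g$ be the polynomial of Proposition~\ref{prop:DN}. There is a constant $B_0\ge2$ such that $g(B^C)\le2^B$ for all $B\ge B_0$. Apply Theorem~\ref{thm:general} with $B=\max\{D,B_0\}$.
\end{proof}

\section{A Conditional Lower Bound for Well-Connected Graphs}

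In this section we prove Theorem~\ref{thm:lb}. We use the \emph{one-versus-two-cycles conjecture} in the form stated in~\cite{CC}: for every constant $\delta'<1$, no MPC algorithm with $O(N^{\delta'})$ memory per machine and polynomially many machines distinguishes, with high probability, one cycle of length $N$ from two cycles of length $N/2$ in $o(\log N)$ rounds.

As in~\cite{BDELM,FLS}, we use each call of a connectivity algorithm to take many steps along the cycle. To handle large spectral gaps, we encode logarithmically many steps in an expander.

Fix a family of bounded-degree graphs on $\{0,1\}^j$, for all large $j$, and a constant $c>0$, such that every set $S$ of at most half the vertices has at least $c|S|$ outgoing edges. Such families exist~\cite{HLW}. Let $Y_j$ be the complete binary tree on the binary strings of length at most $j$, with the $j$-th graph of this family added on its leaves.

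\begin{claim}\label{clm:expander}
The graphs $Y_j$ have bounded degree and spectral gap at least an absolute constant $\lambda_0\in(0,1]$.
\end{claim}
\begin{proof}
The degree bound is clear. Consider a cut with $e$ edges, and let $S$ be a side that contains at most half of the leaves. Suppose $S$ has $a$ leaves and $i$ internal vertices. The expansion on the leaves gives $a\le e/c$.

There are $2i$ tree edges from internal vertices of $S$ to their children. Each of them crosses the cut or is the unique parent edge of a vertex of $S$. Hence $2i\le e+a+i$, and so $|S|=a+i\le2a+e\le(1+2/c)e$. Thus $Y_j$ has edge expansion $\Omega(1)$. As its degrees are bounded, Cheeger's inequality gives spectral gap $\Omega(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\Delta$ bound the degrees of the graphs $Y_j$, and suppose that an algorithm $\mathcal A$ contradicts the theorem. We may assume that it labels each vertex with the smallest name in its component. Running $O(\log n)$ copies in parallel and taking the majority label at each vertex makes its error probability polynomially small.

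Choose a constant $\eps\in(0,\delta)$ with $\delta':=\delta(1+\eps)<1$. Given a one-versus-two-cycles instance on $N$ vertices, put $n:=\lceil N^{1+\eps}\rceil$. Let $X$ be the set of the $2N$ directed edges of the instance. Let $\sigma$ be the permutation of $X$ that sends $(u,v)$ to $(v,w)$, where $w\ne u$ is the other neighbor of $v$. Then $\sigma^{N/2}$ is the identity if and only if there are two cycles.

For a permutation $\pi$ of $X$ and an integer $j$, consider the following two graphs.
\begin{itemize}
\item \emph{Trees.} The vertices are the pairs $(x,w)$, where $x\in X$ and $w$ is a binary string of length at most $j$. If $|w|<j$, join $(x,w)$ to $(\pi(x),w0)$ and $(\pi(x),w1)$. For each $x$, place the fixed expander on $\{(x,w):|w|=j\}$. The components are the sets $\{(\pi^{|w|}(x),w):|w|\le j\}$ for $x\in X$, and each is a copy of $Y_j$.
\item \emph{Paths.} The vertices are the pairs $(x,i)$ with $0\le i\le j$. If $i<j$, join $(x,i)$ to $(\pi(x),i+1)$. Each component is a path of length $j$, whose spectral gap is at least $2/j^2$.
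\end{itemize}
In either graph, the component labels give $\pi^a$ for any desired $a\le j$ by one look-up.

Let $j_1:=\lfloor(\eps/2)\log N\rfloor$ and $j_2:=\lfloor\min\{\lambda^{-1/2},N^{\eps/2}\}\rfloor$, and put $j:=\max\{j_1,j_2\}$. Use trees if $j=j_1$ and paths otherwise. By Claim~\ref{clm:expander} and the choice of $j_2$, all components have spectral gap at least $\lambda$. The graph has $O(N^{1+\eps/2})$ vertices. We pad it to exactly $n$ vertices with disjoint paths on two or three vertices, whose gaps are at least one. The fixed expander fits on one machine, so the construction takes $O(1)$ rounds. Since $\lambda\ge1/n$,
\[
\log j=\Omega(\log\log n+\log(1/\lambda)).
\]
Hence one call of $\mathcal A$, including the construction, takes $o(\log j)$ rounds on machines of memory $O(n^\delta)=O(N^{\delta'})$.

Write $N/2=\sum_ia_ij^i$ in base $j$, and let $\pi_0:=\sigma$. One call on $\pi_i$ gives both $\pi_{i+1}:=\pi_i^{\,j}$ and $\pi_i^{\,a_i}$. The composition of the permutations $\pi_i^{\,a_i}$ is $\sigma^{N/2}$. This takes $O(\log N/\log j)$ calls and compositions, and therefore $o(\log N)$ rounds, contradicting the conjecture.
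\end{proof}

\appendix

\section{Omitted Proofs of the Three Subroutines}\label{app}

The first two proofs use the method of conditional expectations, as in~\cite{CC,FGG}. Identify the vertices with distinct elements of the field of size $2^w$, where $w=\lceil\log n\rceil+O(1)$. For a uniformly random seed $(\alpha,\beta)$ of two field elements, \emph{sample} a vertex $x$ if the first $i$ bits of $\alpha x+\beta$ are zero. The vertices are then sampled pairwise independently with probability $2^{-i}$.

Consider an objective that is a sum of terms, each of which one machine can evaluate from the seed. We fix the seed $\max\{1,\lfloor(\delta/2)\log n\rfloor\}$ bits at a time. For each of the $O(n^{\delta/2})$ choices of the next block, every machine computes the conditional expectation of its own terms by enumerating the remaining bits. These values are summed over the machines, and the choice with the smallest sum is broadcast. In $O(1)$ rounds we obtain a seed for which the objective is at most its expectation.

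\begin{proof}[Proof of Proposition~\ref{prop:hit}]
Let the sampling probability $p\le1$ be the power of two in $[1/\sqrt d,\,2/\sqrt d)$. By Chebyshev's inequality, a given set of size $d$ contains no sampled vertex with probability at most $1/(pd)\le1/\sqrt d$. Take as the objective the number of sampled vertices of the ground set plus the number of sets with no sampled vertex. Its expectation is at most $3N/\sqrt d$. Output the sampled vertices together with one vertex from each set that they miss.

Different instances run on disjoint groups of machines. Rounding up the number of machines for $O(\log n)$ instances costs $O(n^\delta\log n)=O(n)$ additional words.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Every non-isolated vertex chooses one neighbor. Sample with probability $1/2$. Call a vertex a \emph{leaf} if it is not sampled and its chosen neighbor is sampled. Each non-isolated vertex is a leaf with probability $1/4$. Taking the number of non-isolated non-leaves as the objective, we find a seed with at least $N/4$ leaves. The edges from the leaves to their chosen neighbors form disjoint stars, and contracting them removes all the leaves.
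\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walks}]
For a vertex $u$, consider all its occurrences in the given walks. Let $d(u)$ be the smallest number of steps that remain after such an occurrence. Then $d(u)\le\rho$, and $d(u)=0$ exactly when $u\in Z$.

For $u\notin Z$, take an occurrence that attains $d(u)$, and make the next vertex of that walk the parent of $u$. The parent is a neighbor of $u$ and has a strictly smaller value of $d$. So the parent edges form a forest of depth at most $\rho$ with root set $Z$. The parents are found by sorting the occurrences. Pointer jumping then labels each vertex with its root in $O(\log(2+\rho))$ rounds.
\end{proof}

\end{document}
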